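\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Spectra of $H^1(\T^d)$-multipliers]{The spectra of $H^1(\T^d)$-multipliers, rectifiable paths, and the Wiener--Pitt phenomenon}
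\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the essential spectra of Fourier multipliers on the Hardy space $H^1(\T^d)$ whose symbols vanish at infinity: they are exactly the compact sets which contain the origin and have finite geodesic diameter. For an arbitrary multiplier, every point of the essential spectrum is joined within that set to a limit value of the symbol by a path whose length is at most a constant times the multiplier norm. When the set of limit values is connected, there is no other restriction, and the length estimate is optimal up to a constant. The proof extends generalized characters and Taylor's critical points to ultraproducts of convolution algebras. It also gives a uniform version of Wiener's lemma which contains the recently established threshold $1/2$ for norm-controlled inversion in $\ell^1(G)$. Finally, we construct Rajchman measures with prescribed spectra and answer two questions of Ohrysko, Wojciechowski, and Zawalski.
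\end{abstract}

\maketitle

\section{Introduction}
Wiener and Pitt \citep{wp} discovered that a measure whose Fourier--Stieltjes transform is bounded away from zero need not be invertible. Zafran studied this phenomenon for multipliers vanishing at infinity \citep{Zafran} and found that it persists on $H^1(\T)$ \citep{Zaf2}. Ohrysko, Wojciechowski, and Zawalski \citep{OWZ} then showed that it occurs on $H^1(\T^d)$ for every Rajchman probability measure with a carrier of lower Minkowski dimension zero. They also asked whether two particular sets, the unit circle and the unit disc, can be obtained as spectra. We consider the general question behind this one: which sets are spectra of $H^1$-multipliers? The answer is metric. It depends on the lengths of the paths which the set contains.

Let $d\ge1$, $\T^d=\R^d/\Z^d$, and $e_k(t)=e^{2\pi ik\cdot t}$. We write $|\cdot|$ for the maximum norm on $\R^d$. By $H^1$ we mean the mean-zero isotropic Hardy space on $\T^d$. It consists of the sums $\sum\lambda_ja_j$ with $\sum|\lambda_j|<\infty$, where each atom $a_j$ has mean zero, is supported on a cube, and is bounded by the reciprocal of the volume of that cube. We use three classical facts \citep{FeffermanStein,Stein}: the Riesz transforms $\mathcal R_l$ are bounded on $H^1$; the norm of $H^1$ is equivalent to $\|f\|_1+\sum_l\|\mathcal R_lf\|_1$; and Mikhlin's theorem holds on $H^1$. In particular, a bounded symbol $m$ on $\Z^d\setminus\{0\}$ belongs to the multiplier algebra $M(H^1)$ as soon as the associated operator $T_m$ maps atoms into a bounded subset of $L^1$.

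For $m\in M(H^1)$, let $E(m)$ be the set of limit values of $m(k)$ as $|k|\to\infty$. Let $K(m)$ be the set of $\lambda\in\mathbb C$ for which $1/(\lambda-m)$ does not agree with a multiplier outside a finite set. This is the essential (Fredholm) spectrum of $T_m$, and
\begin{equation*}
 E(m)\subset K(m),\qquad \sigma(T_m)=K(m)\cup m(\Z^d\setminus\{0\}).
\end{equation*}
The spectrum is called natural if it equals the closure of the range of $m$. For non-empty compact sets $E\subset K\subset\mathbb C$ put
\begin{equation*}
 R(K,E)=\sup_{\lambda\in K}\ \inf\{\text{length of }\gamma:\ \gamma\text{ is a path in }K\text{ from }\lambda\text{ to }E\},
\end{equation*}
with $\inf\emptyset=\infty$.

\begin{thm}[Main theorem]\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ with the following properties.
\begin{enumerate}
\item[(i)] Every $m\in M(H^1)$ satisfies
\begin{equation*}
 R\bigl(K(m),E(m)\bigr)\le C_d\|T_m\|.
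\end{equation*}
\item[(ii)] Let $E\subset K$ be non-empty compact sets, with $E$ connected and $R(K,E)<\infty$. Then there is $m\in M(H^1)$ such that $E(m)=E$, $K(m)=K$, and
\begin{equation*}
 \|T_m\|\le C_d\Bigl(R(K,E)+\max_{z\in E}|z|\Bigr).
\end{equation*}
\end{enumerate}
\end{thm}

Thus, for connected $E$, the least norm of a multiplier realizing the pair $(E,K)$ is comparable to $R(K,E)+\max_E|z|$. The theorem also holds on the analytic space $H^1_0(\T)$; see Remark \ref{rem:analytic}. The choice $E=\{0\}$ settles the case of symbols vanishing at infinity.

\begin{cor}[Symbols vanishing at infinity]\label{cor:c0}
A compact set $K\subset\mathbb C$ is the essential spectrum of an $H^1$-multiplier whose symbol tends to zero if and only if $0\in K$ and the points of $K$ can be joined to one another in $K$ by paths of uniformly bounded length.
\end{cor}

For instance, an arc through the origin occurs precisely when it is rectifiable. The Sierpi\'nski carpet occurs, and the von Koch curve does not. Part (i) also gives a criterion which requires no knowledge of the symbol.

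\begin{cor}[Thin spectra are natural]
If the spectrum of an $H^1$-multiplier contains no non-degenerate rectifiable arc, then it is natural.
\end{cor}

Our method yields a statement about the Wiener algebra as well. Every element of $\ell^1(G)$ has natural spectrum, but its resolvent may be enormous far from the range of its Fourier transform. This is the invisible spectrum of Nikolski \citep{Nikolski}, and it obeys the same geometric law. We set $\|(\lambda-f)^{-1}\|_1=\infty$ when $\lambda$ is in the spectrum of $f$.

\begin{thm}[Uniform Wiener lemma]\label{thm:wiener}
For every $\eps>0$ there is $M(\eps)<\infty$ with the following property. Let $G$ be a discrete abelian group, let $\|f\|_{\ell^1(G)}\le1$, and suppose that $\|(\lambda-f)^{-1}\|_1\ge M(\eps)$. Then $\lambda$ is joined to a value $z$ of $\widehat f$ by a path of length at most $1-|z|+\eps$, at every point $\zeta$ of which $\|(\zeta-f)^{-1}\|_1\ge1/\eps$.
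\end{thm}

If $|\widehat f|\ge\delta>1/2$ and $\eps<2\delta-1$, no such path starts at the origin, and so $\|f^{-1}\|_1<M(\eps)$. This special case was proved recently by Ohrysko \citep{OhryskoInv}, by a profile decomposition, as the main step in the solution of Nikolski's inversion problem.

We also return to measures. For $\Gamma\subset\Z$, let $L^1_\Gamma$ be the space of integrable functions on $\T$ with Fourier support in $\Gamma$. Recall that a measure is Rajchman if its Fourier coefficients tend to zero.

\begin{thm}[Rajchman measures with prescribed spectra]\label{thm:rajchman}
Let $\Lambda\subset\Z$ contain arbitrarily long intervals.
\begin{enumerate}
\item[(a)] There is a Rajchman probability measure whose spectrum on $L^1_\Gamma$ is the closed unit disc for every $\Gamma\supset\Lambda$.
\item[(b)] Let $W$ be the image of a rectifiable path starting at $0$, and let $\eps>0$. There is a Rajchman measure whose spectrum on $L^1_\Gamma$, for every $\Gamma\supset\Lambda$, contains $W$ and is contained in $W\cup\{|\zeta|\le\eps\}$.
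\end{enumerate}
\end{thm}

Part (a) answers Problem 3 of \citep{OWZ}: on $H^1_0(\T)$ the disc occurs, while the circle cannot, because the spectrum contains $0$. It also answers their Problem 6. The intervals $[N,bN^\tau]$, $\tau>1$, used there can be replaced by any intervals of unbounded length. Part (b) is related to Parreau's construction of measures with real, non-natural spectrum \citep{Parreau}. For measures, as opposed to general multipliers, we do not obtain a full converse to Theorem \ref{thm:main}(i).

The closest antecedent of our method is the theory of generalized characters of \v Sre\u\i der \citep{Sreider} and of critical points of Taylor \citep{Taylor}; see also \citep{grmc,HMP}. For a single measure acting on $L^1$, rectifiable paths in the spectrum can be extracted from Taylor's theorem, and we claim no novelty there. That theory does not apply directly to $M(H^1)$, and it gives no uniform estimates. We represent $M(H^1)$ by families of convolution kernels and pass to ultraproducts. There are then two difficulties. In an ultraproduct, addition is not measurable for the product $\sigma$-algebra, so it is not clear that characters are pointwise multiplicative. Section \ref{sec:characters} proves that they are, by estimating a permanent. Moreover, the ultraproduct has no locally compact group behind it. Section \ref{sec:critical} handles its critical points by finding a smallest ideal on which Plancherel's theorem can be used. No result of Taylor's theory is assumed.

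The two parts of the main theorem are proved in Sections \ref{sec:hardy} and \ref{sec:construction}, and Theorem \ref{thm:rajchman} in Section \ref{sec:rajchman}.

\section{Generalized characters on ultraproducts}\label{sec:characters}
Let $(G_j)$ be a family of discrete abelian groups, and let $(\Omega_j)$ be disjoint non-empty sets with union $\Omega$. Put $G_\omega=G_j$ for $\omega\in\Omega_j$. Let $\cB$ consist of the families $b=(b_\omega)_{\omega\in\Omega}$, $b_\omega\in\ell^1(G_\omega)$, for which
\begin{equation*}
 \|b\|=\sup_j\ \sup_p\ \sum_{x\in G_j}\Bigl(\sum_{\omega\in\Omega_j}p_\omega|b_\omega(x)|^2\Bigr)^{1/2}<\infty.
\end{equation*}
Here $p$ runs over the finitely supported probability vectors on $\Omega_j$. For fixed $j$, the supremum over $p$ is the norm of the diagonal convolution operator on $\ell^1(G_j;\ell^2(\Omega_j))$. Hence $\cB$ is a commutative unital Banach algebra under coordinatewise convolution. If every $\Omega_j$ is a singleton, then $\|b\|=\sup_\omega\|b_\omega\|_1$; we call this the \emph{scalar case}. Powers of measures and of elements of $\cB$ are always convolution powers.

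The algebra $\cB$ contains $\ell^\infty(\Omega)$, as families of multiples of $\delta_0$. It also contains the \emph{translations} $\theta$, given by $\theta_\omega=\delta_{x_j}$ for $\omega\in\Omega_j$, where $x_j\in G_j$. A translation and its inverse have norm one.

Let $\cD$ and $\cD_2$ be the algebras of uniformly bounded families of functions on $G_\omega$ and on $G_\omega^2$, respectively. A linear space is \emph{solid} if it is invariant under pointwise multiplication by $\cD$. For $Y\in\cD_2$ define
\begin{equation*}
 (a*_Yb)_\omega(z)=\sum_{x+y=z}Y_\omega(x,y)a_\omega(x)b_\omega(y).
\end{equation*}
Since $|a*_Yb|\le\|Y\|_\infty|a|*|b|$, solid subalgebras of $\cB$ are closed under this operation.

Let $\cU$ be an ultrafilter on $\Omega$, and let $\cM$ be the ultraproduct of the algebras $\ell^1(G_\omega)$. Its elements are the classes $\mu=[\mu_\omega]$ of bounded families, with norm $\lim_\cU\|\mu_\omega\|_1$. The natural map $\iota:\cB\to\cM$ is a contractive homomorphism. Write $\cD=C(X)$ and $\cD_2=C(X_2)$, with $X$ and $X_2$ compact. The formula
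\begin{equation*}
 \int\phi\,d\mu=\lim_\cU\sum_x\phi_\omega(x)\mu_\omega(x),\qquad\phi\in\cD,
\end{equation*}
identifies $\cM$ isometrically with a closed solid space of measures on $X$. A closed solid space contains every measure which is absolutely continuous with respect to one of its members. The lattice operations of $\cM$ are computed coordinatewise, so truncation of representatives gives
\begin{equation}\label{eq:lift}
 |\nu|\le|\mu|\quad\Longrightarrow\quad\nu=\phi\mu\ \text{ for some }\phi\in\cD,\ \|\phi\|_\infty\le1.
\end{equation}
In particular, every bounded Borel function agrees $\mu$-almost everywhere with a member of $\cD$.

In the same way, $(\mu_\omega\otimes\nu_\omega)$ defines a measure $\mu\boxtimes\nu$ on $X_2$. The coordinate maps and addition induce continuous maps $X_2\to X$, denoted by $x$, $y$, and $x+y$. The image of $\mu\boxtimes\nu$ under $x+y$ is $\mu*\nu$. By approximation, $(F\mu)\boxtimes(F'\nu)=F(x)F'(y)\,\mu\boxtimes\nu$ for integrable $F,F'$.

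The next lemma is an instance of Maurey's factorization \citep{Maurey}.

\begin{lem}[Dominating weights]\label{lem:weights}
Let $\|b\|\le1$. For every $j$ there is $\pi_j\ge0$ on $G_j$ with $\sum_x\pi_j(x)\le1$ such that, for $\omega\in\Omega_j$,
\begin{equation*}
 |b_\omega|^2=\pi_j\nu^b_\omega,\qquad\text{where }\nu^b_\omega\ge0\text{ and }\|\nu^b_\omega\|_1\le1.
\end{equation*}
\end{lem}

\begin{proof}
Fix finite sets $F\subset G_j$ and $\Omega'\subset\Omega_j$, and let $\eps>0$. The expression
\begin{equation*}
 \sum_{\omega\in\Omega'}p_\omega\sum_{x\in F}\frac{|b_\omega(x)|^2}{\pi(x)+\eps}
\end{equation*}
is affine in the probability vector $p$, and convex and continuous in the subprobability vector $\pi$. For a given $p$ it is at most $1$ when $\pi=(\sum p_\omega|b_\omega|^2)^{1/2}$. By the minimax theorem, one $\pi$ works for all $p$. The sets of such $\pi$ are compact for pointwise convergence, and they decrease as $F$ and $\Omega'$ increase and $\eps$ decreases. Take $\pi_j$ in their intersection.
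\end{proof}

Let $\cA\subset\cB$ be a closed unital solid subalgebra and $\chi$ a character of $\cA$. The restriction of $\chi$ to $\ell^\infty(\Omega)$ is the limit along an ultrafilter $\cU$. We use this ultrafilter to form $\cM$.

\begin{prop}[Product formula]\label{prop:product}
There is a contraction $\rho:\cA\to\cM$, commuting with multiplication by $\cD$, such that $\chi(\phi a)=\int\phi\,d(\rho a)$ for $\phi\in\cD$. Moreover,
\begin{equation}\label{eq:product}
 \chi(a*_Yb)=\int Y\,d(\rho a\boxtimes\rho b),\qquad a,b\in\cA,\ Y\in\cD_2.
\end{equation}
In particular, $\rho$ is a unital algebra homomorphism.
\end{prop}

\begin{proof}
Let $a_1,\ldots,a_n\in\cA$ have norm at most one. For uniformly bounded functions $P_\omega$ on $G_\omega^n$ put
\begin{equation*}
 c_\omega(z)=\sum_{x_1+\cdots+x_n=z}P_\omega(x_1,\ldots,x_n)\prod_ia_{i,\omega}(x_i).
\end{equation*}
Write $\|P_\omega\|$ for the norm in $L^2(\nu^{a_1}_\omega\otimes\cdots\otimes\nu^{a_n}_\omega)$. Minkowski's inequality, followed by Cauchy--Schwarz against the product of the weights from Lemma \ref{lem:weights}, gives
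\begin{align*}
 \sum_z\Bigl(\sum_\omega p_\omega|c_\omega(z)|^2\Bigr)^{1/2}
 &\le\sum_{x\in G_j^n}\Bigl(\sum_\omega p_\omega|P_\omega(x)|^2\prod_i|a_{i,\omega}(x_i)|^2\Bigr)^{1/2}\\
 &\le\Bigl(\sum_\omega p_\omega\|P_\omega\|^2\Bigr)^{1/2}.
\end{align*}
Multiplying $c$ by the indicator of a member of $\cU$ does not change $\chi(c)$. Therefore
\begin{equation}\label{eq:L2}
 |\chi(c)|\le\lim_\cU\|P_\omega\|.
\end{equation}
For $n=1$ this shows that $\phi\mapsto\chi(\phi a)$ is given by a measure $\rho a=F_a\nu^a\in\cM$, where $\nu^a=[\nu^a_\omega]$ and $\|F_a\|_{L^2(\nu^a)}\le1$. The map $\rho$ is linear and contractive, and it commutes with $\cD$.

To prove \eqref{eq:product}, assume that $\|a\|,\|b\|,\|Y\|_\infty\le1$, and fix $\eta\in(0,1)$. Take a singular value decomposition
\begin{equation*}
 Y_\omega(x,y)=\sum_is_iu_i(x)v_i(y)\quad\text{in }L^2(\nu^a_\omega\otimes\nu^b_\omega),\qquad\sum_is_i^2\le1,
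\end{equation*}
with $u_i,v_i$ extended by zero off the supports of the two measures. At most $\eta^{-2}$ terms have $s_i>\eta$, and for these $|u_i|,|v_i|\le1/\eta$, because $|Y_\omega|\le1$. Subtract these terms from $Y$ and call the result $Y'\in\cD_2$. Formula \eqref{eq:product} holds for kernels $\phi(x)\phi'(y)$ with $\phi,\phi'\in\cD$, by multiplicativity of $\chi$. So the difference between its two sides is the same for $Y$ and $Y'$.

The kernels $Y'_\omega$ have operator norm at most $\eta$. Approximating $F_a$ and $F_b$ in $L^2$ by members of $\cD$, we obtain $|\int Y'\,d(\rho a\boxtimes\rho b)|\le\eta$.

By commutativity, $(a*_{Y'}b)^n$ is the element $c$ built from $n$ copies of $a$, $n$ copies of $b$, and the normalized permanent
\begin{equation*}
 P_\omega=\frac1{n!}\sum_{\tau\in S_n}\prod_{i=1}^nY'_\omega(x_i,y_{\tau(i)}).
\end{equation*}
Expanding the square and integrating gives
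\begin{equation*}
 \|P_\omega\|^2=\frac1{n!}\sum_{\tau\in S_n}\ \prod_{\gamma\text{ cycle of }\tau}\ \sum_{s_i\le\eta}s_i^{2|\gamma|}\le\frac1{n!}+\eta^2.
\end{equation*}
Indeed, every factor is at most $1$, and a cycle of length at least two contributes at most $\eta^2$. By \eqref{eq:L2}, the two sides of \eqref{eq:product} differ by at most $\eta+(1/n!+\eta^2)^{1/(2n)}$. Let $\eta\to0$ and then $n\to\infty$.

Finally, $\rho1=\delta_0$ by the choice of $\cU$, and \eqref{eq:product} with $Y=\phi(x+y)$ says that $\rho(a*b)=\rho a*\rho b$.
\end{proof}

Let $\cL$ be a unital solid subalgebra of $\cM$. A \emph{multiplicative function} on $\cL$ is a family $w=(w_\mu)_{\mu\in\cL}$ of Borel functions with the following properties: $w_\nu=w_\mu$ holds $\nu$-almost everywhere when $\nu\ll\mu$; $w_{\delta_0}=1$; and, omitting the subscripts,
\begin{equation*}
 w(x+y)=w(x)w(y)\qquad\mu\boxtimes\nu\text{-almost everywhere}
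\end{equation*}
for all positive $\mu,\nu\in\cL$. Products and conjugates of multiplicative functions are multiplicative. So are $|w|^s$ for $s>0$, and $\sgn w$, where $\sgn0=0$. If $w$ is integrable for every $\mu\in\cL$, then $\mu\mapsto w\mu$ and $\mu\mapsto\langle w,\mu\rangle=\int w\,d\mu$ are homomorphisms. A closed unital solid subalgebra of $\cM$ will be called an \emph{$L$-algebra}.

\begin{cor}[Generalized characters]\label{cor:gc}
If $\chi$ vanishes on $\cA\cap\ker\iota$, then $\rho a=w\,\iota a$ for an integrable multiplicative function $w$ on $\iota\cA$. The characters of an $L$-algebra are exactly the multiplicative functions bounded by $1$.
\end{cor}

\begin{proof}
If $\phi\in\cD$ and $\phi\,\iota a=0$, then $\phi\,\rho a=0$. Applying \eqref{eq:lift} to the measure $|\iota a|+|\rho a|$, we conclude that $\rho a\ll\iota a$. The densities are compatible, because $a$ and $b$ are both $\cD$-multiples of $|a|+|b|$. For $a,b\ge0$, formula \eqref{eq:product} reads
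\begin{equation*}
 \int Yw(x+y)\,d(\iota a\boxtimes\iota b)=\int Yw(x)w(y)\,d(\iota a\boxtimes\iota b),\qquad Y\in C(X_2).
\end{equation*}
Hence $w$ is multiplicative. For a character of an $L$-algebra $\cL$, apply this in the scalar case over the same index set $\Omega$, with $\cA=\iota^{-1}\cL$. Since characters have norm one, $|w|\le1$.
\end{proof}

\section{Critical algebras and paths of characters}\label{sec:critical}
For an $L$-algebra $\cL$, let $\Delta_+(\cL)$ be the set of characters $\psi$ with $0\le\psi\le1$. A decreasing net in $\Delta_+(\cL)$ converges in every $L^1(|\mu|)$, and its limit again belongs to $\Delta_+(\cL)$. The following notion is adapted from Taylor's critical points.

\begin{de}\label{de:critical}
An $L$-algebra $\cL$ is critical if there are a probability measure $\beta\in\cL$ and $r\in(0,1)$ such that $\langle\psi,\beta\rangle<r$ for every $\psi\in\Delta_+(\cL)\setminus\{1\}$.
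\end{de}

For a character $\psi$ of a critical algebra,
\begin{equation}\label{eq:unimodular}
 \psi\ne0\text{ almost everywhere}\quad\Longrightarrow\quad|\psi|=1,
\end{equation}
because $\langle|\psi|^s,\beta\rangle\to1$ as $s\downarrow0$.

\begin{lem}[Descent to a critical algebra]\label{lem:descent}
Let $\cL$ be an $L$-algebra, $\mu\in\cL$, and $0<\eps<1$. There are $1=\psi_0\ge\psi_1\ge\cdots\ge\psi_n=h$ in $\Delta_+(\cL)$ such that $\langle\psi_{i-1}-\psi_i,|\mu|\rangle\le\eps$ for all $i$, $h^2=h$, and $h\cL$ is a critical $L$-algebra.
\end{lem}

\begin{proof}
Put $\nu=|\mu|+\delta_0$. Consider the last terms of all finite decreasing chains in $\Delta_+(\cL)$ which start at $1$ and have steps at most $\eps$ in $L^1(\nu)$. The infimum of a totally ordered family of such terms is within $\eps$ of one of them, and is therefore such a term too. Zorn's lemma provides a minimal one, $h$. By minimality,
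\begin{equation*}
 \psi\in\Delta_+(\cL),\quad\psi\le h,\quad\langle h-\psi,\nu\rangle\le\eps\quad\Longrightarrow\quad\psi=h.
\end{equation*}
Taking $\psi=h^s$ with $s>1$ close to $1$ shows that $h^2=h$. Thus $h\cL$ is an $L$-algebra. Every member of $\Delta_+(h\cL)$ extends by zero to a member of $\Delta_+(\cL)$ below $h$. Hence $h\cL$ is critical, with $\beta=h\nu/\|h\nu\|$ and $r=1-\eps/\|h\nu\|$.
\end{proof}

We shall use the spectral radius formula in the following form. If $\mathsf N$ is a submultiplicative seminorm on a commutative algebra with $\mathsf N(1)=1$, then for every $a$ there is a character dominated by $\mathsf N$ whose value at $a$ has modulus $\lim_k\mathsf N(a^k)^{1/k}$.

\begin{lem}[The smallest ideal]\label{lem:ideal}
In a critical algebra $\cL$, the intersection $I$ of all non-zero closed solid ideals is non-zero.
\end{lem}

\begin{proof}
Let $\beta,r$ be as in Definition \ref{de:critical}, and let $J$ be a non-zero closed solid ideal. Denote by $q_J(\nu)$ the integral of the part of $\nu$ singular to $J$. This is a positive linear functional, equal on positive measures to the norm in $\cL/J$. If a character $\psi$ vanishes on $J$, then so does $|\psi|$, and hence $|\langle\psi,\beta\rangle|<r$. The spectral radius of $\beta$ in $\cL/J$ is therefore less than $r$, and
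\begin{equation*}
 Z_J=\sum_{k\ge0}r^{-k}q_J(\beta^k)<\infty.
\end{equation*}

We claim that $\sup_JZ_J<\infty$. Otherwise, let $\ell$ be a weak-$*$ cluster point, as $Z_J\to\infty$, of the functionals
\begin{equation*}
 \ell_J(\nu)=Z_J^{-1}\sum_{k\ge0}r^{-k}q_J(\beta^k*\nu).
\end{equation*}
Note that $\ell_J(\beta*\nu)=r\ell_J(\nu)-rq_J(\nu)/Z_J$. Thus $\ell$ is positive and, for $\mu,\nu\ge0$,
\begin{equation*}
 \ell(\delta_0)=1,\qquad\ell(\mu*\nu)\le\|\mu\|\ell(\nu),\qquad\ell(\beta*\nu)=r\ell(\nu).
\end{equation*}
Let $\mathsf N(\mu)$ be the least constant such that $\ell(|\mu|*\nu)\le\mathsf N(\mu)\ell(\nu)$ for all $\nu\ge0$. It is a submultiplicative seminorm, monotone in $|\mu|$, and $\mathsf N(\beta^k)=r^k$. So there is a character $\psi$ dominated by $\mathsf N$ with $|\langle\psi,\beta\rangle|=r$. Then
\begin{equation*}
 r\le\langle|\psi|,\beta\rangle=\langle\psi,\overline{\sgn\psi}\,\beta\rangle\le\mathsf N(\beta)=r.
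\end{equation*}
This contradicts Definition \ref{de:critical} and proves the claim.

It follows that for some $k$ we have $q_J(\beta^k)\le1/2$ for all $J$. Any two of the ideals $J$ have non-zero intersection, since a convolution of non-zero positive measures is non-zero. The components of $\beta^k$ in these ideals therefore form a decreasing net of measures of mass at least $1/2$. Its norm limit is a non-zero element of $I$.
\end{proof}

For $\mu\in\cM$ put $\|\mu\|_*=\lim_\cU\|\widehat{\mu_\omega}\|_\infty$.

\begin{lem}[Unimodular characters]\label{lem:unimodular}
Let $\cL$ be critical, and let $u$ be a character of $\cL$ with $|u|=1$. Let $\mu\in\cL$ and $\mu'\in\cM$, and suppose that $|\mu'|*\nu$ is singular to $\cL$ for every positive $\nu\in\cL$. Then $|\langle u,\mu\rangle|\le\|\mu+\mu'\|_*$.
\end{lem}

\begin{proof}
Choose a probability measure $g\in I$, represented by probability vectors $g_\omega$. Choose $\tau_\omega>0$ so that each of the sets $\{g_\omega\le\tau_\omega\}$ and $\{g_\omega\ge\tau_\omega\}$ has $g_\omega$-mass at least $1/2$. Let $\cM_\tau$ be the solid ideal of those $f\in\cM$ which have a representative with $\|f_\omega\|_\infty\le C_f\tau_\omega$. Using such representatives, define
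\begin{equation*}
 (f,f')=\lim_\cU\tau_\omega^{-1}\sum_xf_\omega(x)\overline{f'_\omega(x)},\qquad\|f\|_2=(f,f)^{1/2}.
\end{equation*}
We have $|(f,f')|\le C_{f'}\|f\|$, so this form is well defined. By \eqref{eq:lift}, $\|f\|_2$ is monotone in $|f|$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
 \|\nu*f\|_2\le\|\nu\|_*\|f\|_2,\qquad\nu\in\cM.
\end{equation}

The solid ideal $H=\cL\cap\cM_\tau$ of $\cL$ contains the restriction of $g$ to $\{g_\omega\le\tau_\omega\}$. It is thus non-zero, and its closure contains $I$. Take $f\in H$ with $\|f-g\|<1/2$. Replacing $f$ by $\min(|f|,g)$, we may assume that $0\le f\le g$, so that $f\in I$. The measure $f$ has positive mass on $\{g_\omega\ge\tau_\omega\}$, a set with at most $1/\tau_\omega$ points. Cauchy--Schwarz gives $\|f\|_2>0$.

The null space of $\|\cdot\|_2$ in $H$ is also a solid ideal. If it were non-zero, $f$ would be a norm limit of its elements, which would force $(f,f)=0$. Hence $\|\cdot\|_2$ is a norm on $H$, and in particular $\|f^2\|_2>0$. Plancherel's theorem and Cauchy--Schwarz show that the sequence $(\|f^k\|_2)_{k\ge1}$ is log-convex. Consequently,
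\begin{equation*}
 \|f^{k+1}\|_2\ge\bigl(\|f^2\|_2/\|f\|_2\bigr)^k\|f\|_2.
\end{equation*}

For $\nu\in\cL$, let $\mathsf N(\nu)$ be the norm of convolution by $\nu$ on $(H,\|\cdot\|_2)$. We have shown that $f$ has positive spectral radius for $\mathsf N$. So some character $\psi$ dominated by $\mathsf N$ does not vanish at $f$. The closed solid ideal $\{\nu\in\cL:\psi\nu=0\}$ does not contain $I$, and hence is zero. By \eqref{eq:unimodular}, $|\psi|=1$. Multiplication by $v=u\overline\psi$ is then an automorphism of $\cL$ which maps $H$ isometrically onto itself. Therefore
\begin{equation*}
 |\langle u,\mu\rangle|=|\langle\psi,v\mu\rangle|\le\mathsf N(v\mu)=\mathsf N(\mu).
\end{equation*}
For $f'\in H$, the measures $\mu*f'$ and $\mu'*f'$ are mutually singular, so $|\mu*f'|\le|(\mu+\mu')*f'|$. Now \eqref{eq:plancherel} gives $\mathsf N(\mu)\le\|\mu+\mu'\|_*$.
\end{proof}

Outside the scalar case, the norm of $\cB$ can be large on families whose $\ell^1$ norms tend to zero. The next lemma shows that critical characters do not detect such families.

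\begin{lem}[Absolute continuity at a critical point]\label{lem:ac}
Let $\chi$ be a character of $\cB$, with associated homomorphism $\rho$. If the $L$-algebra $\overline{\rho\cB}$ is critical, then $\chi$ vanishes on $\ker\iota$.
\end{lem}

\begin{proof}
If $\mathcal J$ is a solid ideal of $\cB$ and $\rho\mathcal J\ne0$, then $\overline{\rho\mathcal J}$ contains the smallest ideal $I$. Suppose that this applies to $\mathcal J=\ker\iota$. Then some member of $\rho(\ker\iota)$ is not singular to $I$. By \eqref{eq:lift}, there is $b\in\ker\iota$ such that $g=\rho b$ is a probability measure in $I$. Represent $g$ by probability vectors $g_\omega$, and choose $\tau_\omega\ge0$ so that both
\begin{equation*}
 A^-_\omega=\{|b_\omega|\le\tau_\omega g_\omega\}\quad\text{and}\quad A^+_\omega=\{|b_\omega|\ge\tau_\omega g_\omega\}
\end{equation*}
have $g_\omega$-mass at least $1/2$. Then $\tau_\omega\le2\|b_\omega\|_1\to0$ along $\cU$.

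The families $c\in\cB$ with $\|c_\omega\|_1=O(\tau_\omega^2)$ form a solid ideal. It contains $(1_{A^-}b)^2$, whose image $(1_{A^-}g)^2$ is non-zero. So this ideal contains an element $c$ with $\|\rho c-g\|<1/4$. The part of $A^+_\omega$ on which $|c_\omega|>|b_\omega|/4$ has $g_\omega$-mass $O(\tau_\omega)$; it is empty if $\tau_\omega=0$. The remaining part $S$ of $A^+$ therefore satisfies $\|1_Sg\|\ge1/2$. But $1_Sc=\phi b$ with $\|\phi\|_\infty\le1/4$, and so $\|1_S\rho c\|=\|\phi g\|\le1/4$. This contradicts the choice of $c$.
\end{proof}

Call a character $\chi$ of $\cB$ \emph{visible} if $|\chi(a)|\le\|\iota a\|_*$ for all $a\in\cB$. For a visible $\chi$ and finitely many $a_i\in\cB$, there are $\gamma_\omega\in\widehat{G_\omega}$ such that
\begin{equation}\label{eq:visible}
 \chi(a_i)=\lim_\cU\widehat{a_{i,\omega}}(\gamma_\omega)\qquad\text{for all }i.
\end{equation}
To see this, subtract constants so that $\chi(a_i)=0$. Put $c=\sum_i\widetilde a_i*a_i$, where $\widetilde a_\omega(x)=\overline{a_\omega(-x)}$. Then $\chi(c)=0$ and $0\le\widehat{c_\omega}\le\|c\|$. Visibility, applied to $\|c\|-c$, shows that $\lim_\cU\min\widehat{c_\omega}=0$, which is \eqref{eq:visible}.

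\begin{prop}[Paths to visible characters]\label{prop:paths}
Let $\chi$ be a character of $\cB$. Let $Z$ be the set of characters which agree with $\chi$ on $\ell^\infty(\Omega)$ and on all translations. For every $b\in\cB$, the set $\{\chi'(b):\chi'\in Z\}$ contains a path of length at most $3\|b\|$ from $\chi(b)$ to a point $z=\chi'(b)$ with $\chi'\in Z$ visible. In the scalar case the length can be taken to be at most $\|b\|-|z|$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$ and apply Lemma \ref{lem:descent} to $\cL=\overline{\rho\cB}$ and $\mu=\rho b$. The functionals $\chi_i(a)=\langle\psi_i,\rho a\rangle$ are characters of $\cB$ with the same ultrafilter as $\chi$. For a translation $\theta$ we have $\rho\theta=\chi(\theta)\,\iota\theta$ and $|\chi(\theta)|=1$. Also $\langle\psi_i,\iota\theta\rangle=1$, because $\iota\theta$ and its inverse are probability measures in $\cL$. Hence $\chi_i\in Z$. The steps $|\chi_{i-1}(b)-\chi_i(b)|$ are at most $\eps$, and their sum is at most
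\begin{equation}\label{eq:firstleg}
 \langle1-h,|\rho b|\rangle\le\|b\|-\|h\rho b\|.
\end{equation}

The homomorphism associated with $\chi_n$ is $a\mapsto h\rho a$, and the closure of its range is $h\cL$. By Lemma \ref{lem:ac} and Corollary \ref{cor:gc}, $h\rho a=w\,\iota a$ for an integrable multiplicative function $w$ on $\iota\cB$. For $0\le s\le1$ put $w_s=|w|^s\sgn w$, with $w_0=\sgn w$. These functions are multiplicative and bounded by $1+|w|$, so $a\mapsto\langle w_s,\iota a\rangle$ is a character. It belongs to $Z$, since $w$ is unimodular on translations. The path $s\mapsto\langle w_s,\iota b\rangle$ joins $\langle w_0,\iota b\rangle$ to $\chi_n(b)$, and its length is at most
\begin{equation*}
 \int(1+|w|)\,d|\iota b|\le2\|b\|.
\end{equation*}

We check that $w_0$ defines a visible character. Every member of $h\cL$ is absolutely continuous with respect to a measure $w\,\iota a$; one can take for $a$ a convergent series of moduli of elements of $\cB$. Hence $w\ne0$ almost everywhere on $h\cL$, and $w_0$ is a unimodular character of this algebra. Given $a\in\cB$, let $\mu$ and $\mu'$ be the restrictions of $\iota a$ to $\{w\ne0\}$ and $\{w=0\}$. Then $\mu\in h\cL$. For positive $\nu\in h\cL$, multiplicativity gives $w=0$ almost everywhere for $|\mu'|*\nu$, so this measure is singular to $h\cL$. Lemma \ref{lem:unimodular} yields $|\langle w_0,\iota a\rangle|\le\|\iota a\|_*$.

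In the scalar case $\iota\cB=\cM$, so $|w|\le1$. Then \eqref{eq:unimodular}, applied in $h\cL$, gives $w=w_0$. The second path is constant, and its value $z$ satisfies $|z|\le\|h\rho b\|$. By \eqref{eq:firstleg}, the total length is at most $\|b\|-|z|$.

Joining the points $\chi_i(b)$ by segments, we obtain a path of the required length which stays within $\eps$ of $\{\chi'(b):\chi'\in Z\}$. Both $Z$ and its subset of visible characters are compact. Let $\eps\to0$, and use the Arzel\`a--Ascoli theorem and lower semicontinuity of length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Suppose that for some $\eps$ there are counterexamples $(G_n,f_n,\lambda_n)$ with $\|(\lambda_n-f_n)^{-1}\|_1\ge n$. The numbers $\lambda_n$ are bounded, and the functions $r_n(\zeta)=\|(\zeta-f_n)^{-1}\|_1^{-1}$ are $1$-Lipschitz. Work in the scalar case with a free ultrafilter $\cU$. The characters of $\cB$ with ultrafilter $\cU$ are precisely those of $\cM$, and the spectrum of $[f_n]$ in $\cM$ is $\{\zeta:\lim_\cU r_n(\zeta)=0\}$. It contains $\lambda=\lim_\cU\lambda_n$.

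By Proposition \ref{prop:paths} and \eqref{eq:visible}, this spectrum contains a path of length at most $1-|z|$ from $\lambda$ to a point $z=\lim_\cU z_n$, where $z_n$ is a value of $\widehat{f_n}$. On this path $r_n\to0$ uniformly along $\cU$. After adding the segments $[\lambda_n,\lambda]$ and $[z,z_n]$, it satisfies the conclusion of the theorem for $\cU$-almost every $n$. This is a contradiction.
\end{proof}

\section{The length estimate on \texorpdfstring{$H^1(\T^d)$}{the Hardy space}}\label{sec:hardy}
In this section the groups are indexed by $N=1,2,4,\ldots$, and
\begin{equation*}
 G_N=(N^{-1}\Z/\Z)^d\subset\T^d,\qquad\Omega_N=\{(N,\xi):\xi\in\Z^d,\ |\xi|\ge N\}.
\end{equation*}
For $b\in\cB$ write $\widehat b_{N,\xi}(k)=\sum_{x\in G_N}b_{N,\xi}(x)e_{-k}(x)$. Fix a smooth function $\varphi$ on $\R^d$ which equals $1$ for $|y|\le1/8$ and $0$ for $|y|\ge1/4$. For a symbol $m$, define the family $\kappa(m)$ by
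\begin{equation*}
 \widehat{\kappa(m)}_{N,\xi}(k)=\varphi(k/N)\,m(\xi+k),\qquad k\in[-N/2,N/2)^d\cap\Z^d.
\end{equation*}
The next two lemmas say that $m\in M(H^1)$ if and only if $\kappa(m)\in\cB$. The decomposition into frequency cubes of equal size is familiar from the multiplier theorem of Sledd and Stegenga \citep{SleddStegenga}.

\begin{lem}[From multipliers to kernels]\label{lem:necessity}
If $m\in M(H^1)$, then $\|\kappa(m)\|\le C_d\|T_m\|$.
\end{lem}

\begin{proof}
Fix $N$ and a finitely supported probability vector $(p_\xi)_{|\xi|\ge N}$. Put
\begin{equation*}
 \Phi_N=\sum_k\varphi(k/N)e_k,\qquad F_\xi=\sum_k\varphi(k/N)m(\xi+k)e_k,
\end{equation*}
and $F=(\sum p_\xi|F_\xi|^2)^{1/2}$. By Poisson summation, $e_\xi\Phi_N$ and its Riesz transforms are bounded in modulus by
\begin{equation*}
 W_N(t)=C_dN^d\bigl(1+N\dist(t,\Z^d)\bigr)^{-d-1},
\end{equation*}
uniformly for $|\xi|\ge N$. With independent random signs, the function $f=\sum\pm\sqrt{p_\xi}\,e_\xi\Phi_N$ therefore satisfies $\mathbb E\|f\|_{H^1}\le C_d$. Since $T_mf=\sum\pm\sqrt{p_\xi}\,e_\xi F_\xi$, Khintchine's inequality gives $\|F\|_1\le C_d\|T_m\|$.

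We have $F_\xi=F_\xi*\Phi_{2N}$, and hence $F\le C_dW_N*F$. Moreover, $\kappa(m)_{N,\xi}(x)=N^{-d}F_\xi(x)$. It remains to note that $N^{-d}\sum_{x\in G_N}W_N(x-t)\le C_d$, so that $N^{-d}\sum_{x\in G_N}F(x)\le C_d\|F\|_1$.
\end{proof}

\begin{lem}[From kernels to multipliers]\label{lem:sufficiency}
Let $b\in\cB$ and $0<\eps\le1/8$. If a symbol $m$ satisfies $m(\xi+k)=\widehat b_{N,\xi}(k)$ whenever $|\xi|\ge N$ and $|k|\le\eps N$, then $m\in M(H^1)$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $d$, $\eps$, and $\|b\|$. Taking $N=1$ shows that $m$ is bounded. Define
\begin{align*}
 \|f\|_{(N)}^2&=N^{-d}\int_{\T^d}|f(t)|^2\prod_{l=1}^d\bigl(1+N^2|e^{2\pi it_l}-1|^2\bigr)\,dt\\
 &=\sum_{S\subset\{1,\ldots,d\}}N^{2\#S-d}\|\nabla_S\widehat f\|_{\ell^2}^2,
\end{align*}
where $\nabla_S$ is the product of the first differences in the directions $l\in S$. Cauchy--Schwarz gives $\|f\|_1\le C\|f\|_{(N)}$. We first prove that
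\begin{equation}\label{eq:molecule}
 \|T_mf\|_1\le C\|f\|_{(N)}\qquad\text{if }\widehat f(k)=0\text{ for }|k|<2N.
\end{equation}

Put $n=\lceil\eps N\rceil$. For $\xi\in n\Z^d$ define $f_\xi$ by $\widehat{f_\xi}(k)=\widehat f(k)\prod_l(1-|k_l-\xi_l|/n)_+$. Then $f=\sum f_\xi$, the Fourier support of $f_\xi$ lies within $\eps N$ of $\xi$, and $f_\xi=0$ unless $|\xi|\ge N$. The Leibniz rule for differences and the bounded overlap of the supports give
\begin{equation*}
 \sum_\xi\|f_\xi\|_{(N)}^2\le C\|f\|_{(N)}^2,\qquad\Bigl\|\sum_\xi c_\xi f_\xi\Bigr\|_{(N)}^2\le C\sum_\xi|c_\xi|^2\|f_\xi\|_{(N)}^2.
\end{equation*}
By hypothesis,
\begin{equation*}
 T_mf(t)=\sum_{x\in G_N}\sum_\xi b_{N,\xi}(x)e_\xi(x)f_\xi(t-x).
\end{equation*}
Hence
\begin{equation*}
 \|T_mf\|_1\le C\sum_{x\in G_N}\Bigl(\sum_\xi|b_{N,\xi}(x)|^2\|f_\xi\|_{(N)}^2\Bigr)^{1/2}\le C\|f\|_{(N)},
\end{equation*}
which is \eqref{eq:molecule}.

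Let $a$ be an atom. After a translation, its cube is centered at the origin and has side comparable to $1/N_0$, where $N_0$ is dyadic. Let $V_N$ have symbol $\varphi(k/(16N))$, and write
\begin{equation*}
 a=(a-V_{N_0}a)+\sum_{1\le N<N_0}(V_{2N}-V_N)a+V_1a,
\end{equation*}
the sum being over dyadic $N$. The size and support of $a$ give $\|a\|_{(N_0)}\le C$, and hence $\|a-V_{N_0}a\|_{(N_0)}\le C$. We also have $|\widehat a(k)|\le C|k|/N_0$ and $|\nabla_S\widehat a|\le CN_0^{-\#S}$. These imply $\|(V_{2N}-V_N)a\|_{(N)}\le CN/N_0$. The last term has boundedly many Fourier coefficients, all bounded. By \eqref{eq:molecule}, $\|T_ma\|_1\le C$.
\end{proof}

Let $\theta_l\in\cB$ be the translation by $1/N$ in the $l$-th coordinate. Let $\Delta_\infty$ be the set of characters of $\cB$ which have a free ultrafilter and take the value $1$ at $\theta_1,\ldots,\theta_d$. Note that $|\xi|\to\infty$ along every free ultrafilter on $\Omega$.

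\begin{lem}[The essential spectrum]\label{lem:essential}
For every $m\in M(H^1)$,
\begin{equation*}
 K(m)=\{\chi(\kappa(m)):\chi\in\Delta_\infty\}.
\end{equation*}
\end{lem}

\begin{proof}
There is a contractive homomorphism of the Wiener algebra $A(\T^d)$ into $\cB$ which sends $e^{-2\pi iy_l}$ to $\theta_l$. For $0<\eps\le1$, let $v_\eps$ be the image of $\varphi(y/\eps)$. Then $v_1=\kappa(1)$ and $\|(\theta_l-1)*v_\eps\|\le C\eps$. For $\chi\in\Delta_\infty$ we have $\chi(v_1)=\varphi(0)=1$. Since
\begin{equation*}
 \kappa(m)*\kappa(m')=\kappa(mm')*\kappa(1),
\end{equation*}
the map $\chi\circ\kappa$ is a character of $M(H^1)$. If $m'$ is finitely supported, then $\kappa(m')$ belongs to the ideal $\cB_0$ of families with finitely many non-zero components, on which $\chi$ vanishes. This proves that $\chi(\kappa(m))\in K(m)$.

Conversely, suppose that $\lambda\ne\chi(\kappa(m))$ for all $\chi\in\Delta_\infty$. No character of $\cB$ vanishes simultaneously on $\cB_0$, on $\lambda-\kappa(m)$, and on all $\theta_l-1$. Hence there are $b,b_l\in\cB$ such that
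\begin{equation*}
 b*(\lambda-\kappa(m))+\sum_lb_l*(\theta_l-1)\equiv1\pmod{\cB_0}.
\end{equation*}
Choose $\eps$ so that $c=v_\eps*\sum_lb_l*(\theta_l-1)$ has norm less than $1$, and put $b'=b*(1-c)^{-1}$. For all but finitely many $(N,\xi)$,
\begin{equation*}
 \widehat{b'}_{N,\xi}(k)\bigl(\lambda-m(\xi+k)\bigr)=1,\qquad|k|\le\eps N/8.
\end{equation*}
In particular, $m=\lambda$ at only finitely many points. Let $m'=0$ there and $m'=1/(\lambda-m)$ elsewhere. Replace the exceptional components of $b'$ by those of $\kappa(m')$. Lemma \ref{lem:sufficiency} gives $m'\in M(H^1)$, so $\lambda\notin K(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\lambda\in K(m)$, and write $\lambda=\chi(\kappa(m))$ with $\chi\in\Delta_\infty$. The set $Z$ of Proposition \ref{prop:paths} is contained in $\Delta_\infty$. So $K(m)$ contains a path of length at most $3\|\kappa(m)\|\le C_d\|T_m\|$ from $\lambda$ to $z=\chi'(\kappa(m))$, where $\chi'\in\Delta_\infty$ is visible.

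Apply \eqref{eq:visible} to $\theta_1,\ldots,\theta_d$ and $\kappa(m)$. We obtain frequencies $k_{N,\xi}\in[-N/2,N/2)^d$ such that $k_{N,\xi}/N\to0$ and $m(\xi+k_{N,\xi})\to z$ along $\cU$. Since $|\xi+k_{N,\xi}|\ge|\xi|/2\to\infty$, it follows that $z\in E(m)$.
\end{proof}

\section{Multipliers with prescribed spectrum}\label{sec:construction}
We first model a path by a power series. Let $A^+$ be the algebra of series $\sum_{k\ge0}c_k\zeta^k$ with finite norm $\sum|c_k|$. For an integer $q\ge2$ and a Lipschitz function $z:[0,1]\to\mathbb C$ put
\begin{equation*}
 P_{q,i}=q^{-i}\sum_{k=1}^{q^i}\zeta^k,\qquad F_q[z]=z(0)+\sum_{i=1}^q\Bigl(z\bigl(\tfrac iq\bigr)-z\bigl(\tfrac{i-1}q\bigr)\Bigr)P_{q,i}.
\end{equation*}

\begin{lem}[A power series along a path]\label{lem:series}
Let $z$ be $L$-Lipschitz. Then $\|F_q[z]-z(0)\|\le L$, and the following hold.
\begin{enumerate}
\item[(a)] If $\dist(\lambda,z([0,1]))\ge\delta>0$ and $q\ge8L^2/\delta^2$, then $\lambda-F_q[z]$ has an inverse in $A^+$ of norm at most $2(\delta^{-1}+L\delta^{-2})$.
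\item[(b)] For every $s\in[0,1]$ there is a polynomial $U$ of degree at most $q^q$ such that $U(0)=0$, $\|U\|\ge1$, and $\|(F_q[z]-z(s))U\|\le12L/q$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P_i=P_{q,i}$. The first assertion holds because $\|P_i\|=1$. We have $\|P_iP_j-P_j\|\le2/q$ for $i<j$, and $\|P_i^2-P_i\|\le2$. Let $y$ be $L'$-Lipschitz. If each product $P_iP_j$ in $F_q[z]F_q[y]$ is replaced by $P_{\max(i,j)}$, the result is $F_q[zy]$. Hence
\begin{equation*}
 \|F_q[z]F_q[y]-F_q[zy]\|\le4LL'/q.
\end{equation*}
For $y=1/(\lambda-z)$ we may take $L'=L/\delta^2$. Then $\|(\lambda-F_q[z])F_q[y]-1\|\le1/2$, which proves (a).

For (b), choose $1\le i<q$ with $|s-i/q|\le1/q$, and put $U=P_i-P_{i+1}$. Then $\|U\|=2-2/q$. We have $\|P_jU-U\|\le4/q$ for $j<i$, and $\|P_jU\|\le4/q$ for $j>i+1$. The two remaining products have norm at most $2$. Thus $\|(F_q[z]-z((i-1)/q))U\|\le8L/q$, and (b) follows.
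\end{proof}

We shall substitute for $\zeta$ a kernel with small Fourier transform and many almost disjoint powers. Constructions of this kind by smoothing a random discrete measure are classical; for a recent one see \citep{OhryskoInd}. Put $Q=[1,2]^d$.

\begin{lem}[Almost independent powers]\label{lem:independent}
Let $n\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] There is $s\in L^1(\R^d)$ with $\|s\|_1\le1$, $\operatorname{supp}\widehat s\subset Q$, and $\|\widehat s\|_\infty\le\eps$, such that $\|\sum_{k=1}^nc_ks^{*k}\|_1\ge\frac12\sum|c_k|$ for all scalars $c_k$.
\item[(b)] There are trigonometric polynomials $S\ge0$ and $u$ on $\T^2$, both of $L^1$ norm one, such that $|\widehat S|\le\eps$ off the origin, $\operatorname{supp}\widehat u\subset\Z\times\{1\}$, and $\|\sum_{k=0}^nc_kS^{*k}*u\|_1\ge\frac12\sum|c_k|$ for all scalars $c_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a large integer and $T=D^{2n+2}$.

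(a) Let $\nu=D^{-1}\sum_{i=1}^D\delta_{x_i}$, where the $x_i$ are independent and uniform in $[0,T]^d$. Consider the sums over multisets of at most $n$ of these points. Two different sums have first coordinates within $D$ of each other with probability at most $2D/T$, and there are at most $(D+1)^{2n}$ pairs. So all the sums are $D$-separated with probability tending to one. On $Q$ we have $\mathbb E\widehat\nu=O(1/T)$, and $\widehat\nu$ is $O(T)$-Lipschitz. Hoeffding's inequality on a net of size polynomial in $D$ shows that $|\widehat\nu|\le\eps$ on $Q$, again with probability tending to one.

Fix a modulated probability density $g$ with $\operatorname{supp}\widehat g\subset Q$, and put $s=\nu*g$. Each $g^{*k}$ has norm one. For large $D$ and $k\le n$, less than $1/4$ of this norm lies outside $\{|x|<D/2\}$. After truncation to that cube, all the translates occurring in $\sum c_k\nu^{*k}*g^{*k}$ have disjoint supports. The norm is therefore at least $(\frac34-\frac14)\sum|c_k|$.

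(b) Take the points uniform in $\T^2$. As before, for large $D$ we can arrange that the first coordinates of the sums are $D/T$-separated and that $|\widehat\nu(k)|\le\eps$ for $0<|k|\le T^2$. With $\mathcal F_j$ denoting the Fej\'er kernels, put
\begin{equation*}
 g=\mathcal F_{T^2}\otimes\mathcal F_{T^2},\qquad S=\nu*g,\qquad u(t)=\mathcal F_T(t_1)e^{2\pi it_2}.
\end{equation*}
Then $\|g*u-u\|_1\le\|g*u-u\|_2=O(T^{-1/2})$, and $u$ has mass $O(1/D)$ outside $\{|t_1|<D/(2T)\}$. The same truncation argument applies.
\end{proof}

Given integers $M_0=1$ and $M_n\ge4M_{n-1}$, and functions $f_n\in L^1(\R^d)$, let $f_n^\flat$ be the periodization of $M_n^df_n(M_n\,\cdot)$. Its Fourier coefficients are $\widehat{f_n}(k/M_n)$.

\begin{lem}[Separated blocks]\label{lem:blocks}
Suppose that $\operatorname{supp}\widehat{f_n}\subset Q$, $\|f_n\|_1\le A$, and
\begin{equation*}
 \int_{|x|>M_n/M_{n-1}}|f_n(x)|\,dx\le2^{-n}A\qquad(n\ge1).
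\end{equation*}
Then $\sum_n\widehat{f_n}(k/M_n)$ is a multiplier of $H^1$ of norm at most $C_dA$.
\end{lem}

\begin{proof}
Let $a$ be an atom on a cube of side $r$. If $M_n\le1/r$, cancellation and Bernstein's inequality give $\|f_n^\flat*a\|_1\le C_dAM_nr$. These bounds sum to at most $C_dA$. The first $n$ with $M_n>1/r$ contributes at most $A$. For all later $n$ we have $1/M_{n-1}<r$, so these terms contribute at most $\sum2^{-n}A$ outside the triple of the cube. Their symbols have disjoint supports, so the sum of these terms has $L^2$ norm at most $A\|a\|_2$. By Cauchy--Schwarz, it contributes at most $C_dA$ inside the triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Put $R=R(K,E)$ and $\eta=\max_E|z|$. Shortest paths exist by compactness. We can therefore choose $R$-Lipschitz paths $z_n:[0,1]\to K$ such that the points $a_n=z_n(0)$ lie in $E$ and have $E$ as their set of limit values, while the points $\lambda_n=z_n(1)$ have $K$ as their set of limit values.

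Let $F_n=F_{n+1}[z_n]$, and let $U_n$ be given by Lemma \ref{lem:series}(b) for the endpoint $\lambda_n$. Take $s_n$ from Lemma \ref{lem:independent}(a), with $\eps=1/n$ and with $2(n+1)^{n+1}$ powers. Substituting convolution powers of $s_n$, define $f_n=(F_n-a_n)(s_n)$ and $u_n=U_n(s_n)$. These are integrable functions with Fourier support in $Q$, and
\begin{gather*}
 \|f_n\|_1\le R,\qquad\|\widehat{f_n}\|_\infty\le R/n,\\
 \|u_n\|_1\ge1/2,\qquad\|(a_n-\lambda_n)u_n+f_n*u_n\|_1\le12R/n.
\end{gather*}
The compact sets
\begin{equation*}
 D_n=\{\lambda:|\lambda|\le n,\ \dist(\lambda,K)^2\ge(8R^2+1)/n\}
\end{equation*}
increase to $\mathbb C\setminus K$. For $\lambda\in D_n$, Lemma \ref{lem:series}(a) allows us to define
\begin{equation*}
 g_{n,\lambda}=\Bigl(\frac1{\lambda-F_n}-\frac1{\lambda-a_n}\Bigr)(s_n)\in L^1(\R^d).
\end{equation*}
These functions have Fourier support in $Q$. For fixed $\lambda$ their norms are bounded in $n$, and for fixed $n$ they form a compact subset of $L^1(\R^d)$.

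We now choose $M_n$ inductively, increasing so fast that three conditions hold. First, outside $\{|x|\le M_n/M_{n-1}\}$ the function $f_n$ has mass at most $2^{-n}R$, and each $g_{n,\lambda}$, $\lambda\in D_n$, has mass at most $2^{-n}$. Second, $\|u_n^\flat\|_1\ge1/4$. Third, there is a smooth function $y:\R\to\mathbb C$ such that
\begin{itemize}
\item $y=a_n$ on $[\log M_n,\log(2\sqrt dM_n)]$, and $y=a_1$ to the left of $\log M_1$;
\item $\dist(y,E)\le\eta/n$ on $[\log M_n,\log M_{n+1}]$;
\item the derivatives of $y$ of orders $1,\ldots,d+1$ are bounded by $\eta$.
\end{itemize}
If $\eta=0$, take $y=0$. Otherwise the open $\eta/n$-neighborhood of $E$ is connected, and it suffices to travel slowly in it from $a_n$ to $a_{n+1}$.

Put $m_0(k)=y(\log\|k\|_2)$ and
\begin{equation*}
 m(k)=m_0(k)+\sum_{n\ge1}\widehat{f_n}(k/M_n).
\end{equation*}
Mikhlin's theorem and Lemma \ref{lem:blocks} give $\|T_m\|\le C_d(\eta+R)$. Since $m-m_0$ tends to zero, $E(m)=E$.

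Let $\lambda\notin K$, say $\lambda\in D_{n_0}$. As $m_0=a_n$ on $M_nQ$, for large $|k|$ we have
\begin{equation*}
 \frac1{\lambda-m(k)}=\frac1{\lambda-m_0(k)}+\sum_{n\ge n_0}\widehat{g_{n,\lambda}}(k/M_n).
\end{equation*}
The first term agrees with a Mikhlin symbol for large $|k|$, and the sum is a multiplier by Lemma \ref{lem:blocks}. Thus $K(m)\subset K$.

Conversely, $\|u_n^\flat\|_1\ge1/4$ and $\|(T_m-\lambda_n)u_n^\flat\|_1\le12R/n$. On functions with Fourier support in $M_nQ$, the norms of $H^1$ and $L^1$ are equivalent, uniformly in $n$. If $\lambda\notin K(m)$, then $\|u_n^\flat\|_1\le C\|(T_m-\lambda)u_n^\flat\|_1$ for large $n$, so $\lambda$ is not a limit value of $(\lambda_n)$. Hence $K\subset K(m)$.
\end{proof}

\begin{rem}[The analytic Hardy space]\label{rem:analytic}
For $d=1$, the space $H^1$ is the direct sum of $H^1_0(\T)$ and its reflection. A multiplier of $H^1_0(\T)$ therefore extends to an even multiplier of $H^1$ with comparable norm and with the same sets $E$ and $K$. This gives part (i) on $H^1_0(\T)$. The blocks $M_nQ$ consist of positive frequencies, so the restriction of the symbol just constructed gives part (ii).
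\end{rem}

\section{Rajchman measures}\label{sec:rajchman}
The blocks of the preceding section need not add up to a measure. To obtain measures we multiply blocks instead, using generalized Riesz products as in \citep{Parreau}.

\begin{proof}[Proof of Theorem \ref{thm:rajchman}]
Put $q_n=2^n$. Take $S_n,u_n$ from Lemma \ref{lem:independent}(b), with $2q_n^{q_n}$ powers and with bounds $\eps_n\to0$. We regard them as living on the $n$-th factor of $\mathbb G=\prod_{n\ge1}\T^2$. Let $B_n\subset\Z^2$ be a centered square containing their Fourier supports. Let $M_B$ be the ideal of measures on $\mathbb G$ with Fourier support in $B=\bigoplus_nB_n$.

We pass to the circle by a standard substitution; compare \citep{Meyer}. Replace the $n$-th coordinate by $(N_nt,N_n't)$, where the integers $N_1,N_1',N_2,N_2',\ldots$ grow rapidly in absolute value. If they grow fast enough, this is injective on the frequencies in $B$ and changes the $L^1$ norm of each polynomial in $M_B$ by a factor of at most $2$. Indeed, substitute one variable at a time, treating the later ones as parameters, and use that $\int|p(t,Nt)|\,dt\to\iint|p|$ uniformly on the unit sphere of a finite-dimensional space of polynomials. Since $\Lambda$ contains arbitrarily long intervals, we can also require
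\begin{equation*}
 N_n'+kN_n\in\Lambda\qquad\text{whenever }(k,1)\in B_n.
\end{equation*}
By taking weak-$*$ limits of marginals, the substitution extends to a homomorphism $\Theta:M_B\to M(\T)$. It preserves probability measures and the Rajchman property.

Let $\mu\in M_B$ and $\Gamma\supset\Lambda$. Since $M_B$ is an ideal, the spectrum of $\Theta\mu$ on $L^1_\Gamma$ is contained in $\sigma_{M(\mathbb G)}(\mu)\cup\{0\}$. For the opposite direction, let $v=U(S_n)*u_n$, where $U$ is a polynomial, viewed as a function of the $n$-th coordinate. Then $\Theta v\in L^1_\Lambda$, and $\mu$ acts on $v$ through its $n$-th marginal. Approximate eigenvectors of this form therefore give points of the spectrum on $L^1_\Gamma$.

(a) Let $(r_n)$ be dense in $[0,1]$, and let $\mu$ be the product of the probability densities $r_nS_n+1-r_n$. A Fourier coefficient whose last non-zero coordinate is the $n$-th has modulus at most $\eps_n$, so $\mu$ is Rajchman. For $|\zeta|=1$, the function $v=\sum_{k=0}^{n-1}\zeta^{-k}S_n^{*k}*u_n$ has mean zero and satisfies
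\begin{equation*}
 \|v\|_1\ge n/2,\qquad\|\mu*v-r_n\zeta v\|_1\le2.
\end{equation*}
The spectrum of $\Theta\mu$ thus contains the closed unit disc, and it cannot be larger.

(b) Let $W=z([0,1])$, where $z$ is $L$-Lipschitz and $z(0)=0$. We take all $\eps_n$ so small that $L\eps_n\le\eps$. For $0<s\le1$ and a Lipschitz function $y$ put
\begin{equation*}
 \mu_s=\bigotimes_{n\ge1}P_{q_n,\lceil q_ns\rceil}(S_n),\qquad\mu[y]=y(0)\delta_0+\int_0^1\mu_s\,y'(s)\,ds,
\end{equation*}
the integral being taken in the weak-$*$ sense. The measure $\mu=\mu[z]$ belongs to $M_B$ and is Rajchman, as in (a). Its $n$-th marginal is $F_{q_n}[z](S_n)$. By Lemmas \ref{lem:series}(b) and \ref{lem:independent}(b), every point of $W$ is in the spectrum of $\Theta\mu$ on $L^1_\Gamma$.

Let $\chi$ be a character of $M(\mathbb G)$. Let $\eta_n$ be the Haar measure of the $n$-th factor, considered as a subgroup of $\mathbb G$, and view $S_n$ as a measure on that subgroup. Suppose first that $\chi(\eta_n)=0$ for some $n$. Then $|\chi(S_n)|=|\chi(S_n-\eta_n)|\le\eps_n$, since a trigonometric polynomial has natural spectrum. The polynomials $P_{q,i}$ have no constant term, so $\mu=S_n*\mu'$ with $\|\mu'\|\le L$. Hence $|\chi(\mu)|\le\eps$.

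Otherwise $\chi(H_n)=1$ for all $n$, where $H_n=\eta_1*\cdots*\eta_n$. If $t-s>2^{-n}$, then
\begin{equation*}
 \|H_n*(\mu_s*\mu_t-\mu_t)\|\le\sum_{k>n}2/q_k=2^{1-n}.
\end{equation*}
Replacing $\mu_s*\mu_t$ by $\mu_{\max(s,t)}$ turns $\mu[y_1]*\mu[y_2]$ into $\mu[y_1y_2]$. Consequently,
\begin{equation*}
 \|H_n*(\mu[y_1]*\mu[y_2]-\mu[y_1y_2])\|\longrightarrow0.
\end{equation*}
Thus $y\mapsto\chi(\mu[y])$ is a unital multiplicative functional on the Lipschitz functions. Since $\lambda-z$ is invertible in that algebra for $\lambda\notin W$, we obtain $\chi(\mu)\in W$.
\end{proof}

\section{Open problems}
\begin{enumerate}
 \item Which compact sets are spectra of Rajchman measures on $H^1_0(\T)$? Theorem \ref{thm:main}(i) gives a necessary condition, and Theorem \ref{thm:rajchman} gives only a partial converse.
 \item Which pairs $(E(m),K(m))$ occur when $E(m)$ is allowed to be disconnected?
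 \item How does $M(\eps)$ in Theorem \ref{thm:wiener} grow as $\eps\downarrow0$? The ultraproduct argument gives no bound.
\end{enumerate}

\end{document}
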